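\documentclass[twocolumn,twoside]{revtex4}
\usepackage{amsmath}
\def\als{\alpha_{\rm s}}
\def\MS{\overline{\rm MS}}
\def\Tr{{\rm Tr}}
\def\RP{{\cal R}_{\cal P}}
\def\CP{C_{\cal P}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\title{Extraction of $\alpha_s$ from the Photon Energy in Onium Decays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Determinations of $\als$ from radiative $\Upsilon(1S)$ decays either need
colour octet matrix elements as input or leave them out. We show that these
matrix elements are degenerate with $\als$ in the total widths, and that the
fraction $F_\gamma$ of the annihilation energy carried by direct photons
lifts the degeneracy. At next-to-leading order in NRQCD, the $^1S_0$ and
$^3P_J$ octet matrix elements and the relativistic correction cancel in
$F_\gamma$, whatever their values. Only the $^3S_1$ octet is left, which
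lattice results limit to a few percent. The leading infrared renormalon also
cancels. We further derive a one-loop colour identity, valid at any quark
velocity. It gives the ${\cal O}(\als v^2)$ correction to the radiative width
and, in closed form, the one-loop correction to $F_\gamma$ in the $^1S_0$
octet channel. A numerical value of $\als$ from $F_\gamma$ requires the first
moments of the measured and of the perturbative photon spectra, and is not
given here.
\end{abstract}

\maketitle

\section{Photons from the Onia}

A vector quarkonium annihilates mostly into three gluons. In a few percent of
the decays a photon takes the place of one gluon. Comparing the two rates
amounts to comparing $\als$ with the fine structure constant at the scale of
the heavy quark mass $m$, and the wave function at the origin drops out
\cite{early}. The bound state, however, also contains components in which the
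quark pair is a colour octet accompanied by soft gluons \cite{BBL}. These are
suppressed by powers of the quark velocity $v$, but they annihilate into only
two partons and so gain a factor $\pi/\als$. They limit the accuracy of the
method.

The determination of \cite{BGSV}, reviewed in \cite{review}, includes the
octets at next-to-leading order (NLO). It uses the CLEO value \cite{CLEO} of
\be
R_\gamma=\Gamma_\gamma/\Gamma_h ,
\ee
the ratio of the direct radiative width to the hadronic width, and finds
$\als(M_Z)=0.119^{+0.006}_{-0.005}$. The octet matrix elements are taken from
the lattice \cite{BLS} or from a weak coupling calculation \cite{GS}. In the
second case the coupling is needed at the scale $mv^2$, and this alone gives
an error of $0.008$ on $\als(M_\Upsilon)\simeq0.18$.

Two higher-order calculations have appeared since. The ${\cal O}(\als v^2)$
correction is known for $\Gamma_h$ \cite{SFJ} but, to our knowledge, not for
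$\Gamma_\gamma$. The next-to-next-to-leading order (NNLO) colour singlet
corrections have recently been computed for $\Gamma_h$ and for the photon
spectrum \cite{NNLO}. Let $M$ be the quarkonium mass and $z=2E_\gamma/M$.
From the ratio $R_W$, in which the photons are restricted to
$0.65\le z\le0.92$, Ref.~\cite{NNLO} obtains
$\als(M_Z)=0.1195^{+0.0038}_{-0.0036}$. This is the most precise value from
these decays. It is, however, of leading order in $v$. The octet and
relativistic terms, which count as NLO, enter neither its central value nor
its error.

In this paper we remove the need for the dominant nonperturbative input. We
weight each photon with its energy and consider
\be
F_\gamma=\frac{1}{M\,\Gamma_h}\int E_\gamma\, d\Gamma_\gamma .
\label{Fdef}
\ee
The reason is the following. If the pair annihilates into $k$ gluons with a
symmetric colour factor, there are $k$ ways of trading a gluon for a photon,
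and the photon takes on average a fraction $1/k$ of the energy. The photon
\emph{number} therefore distinguishes the singlet ($k=3$) from the octet
($k=2$), while the photon \emph{energy} does not.

Moments of photon spectra are a familiar tool in $B$ decays \cite{KL}, and
the need to smear the $\Upsilon$ spectrum near $z=1$ was explained in
\cite{RW}. We are not aware of an earlier discussion of the cancellation in
(\ref{Fdef}). In Sec.~\ref{secEFT} we set up the effective theory and derive
the colour relations that we need. We apply them to $R_\gamma$ in
Sec.~\ref{secR} and to $F_\gamma$ in Sec.~\ref{secF}. In Sec.~\ref{secfut} we
list what is still missing for a numerical extraction.

\section{Effective Field Theory for the inclusive widths}
\label{secEFT}

We assume NRQCD factorization \cite{BBL} for the total widths and for
integrals of the photon spectrum with smooth weights \cite{RW}. We work at
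lowest order in $\alpha$. As in \cite{BGSV}, decays through a virtual photon
are excluded from $\Gamma_h$, and $\Gamma_\gamma$ contains direct photons
only. By this we mean the gauge invariant terms in which the photon couples
to the heavy quark, of charge $e_Q$. We set $a=\als/\pi$, with $\als$ the
$\MS$ coupling for $n_f$ light flavours at $\mu=2m$, and
\be
r=\frac{4N_c}{N_c^2-4}=\frac{12}{5},\qquad
\kappa=r\,\frac{e_Q^2\alpha}{\als}.
\ee
Numerical values refer to $N_c=3$ and $n_f=4$.

\subsection{The total widths and their degeneracy}

Let $\Gamma_0\propto\als^3$ be the lowest order three-gluon width, and write
$\Gamma_h=\Gamma_0D$ and $\Gamma_\gamma=3\kappa\Gamma_0N$. The results of
\cite{ML,Kramer,KM,octet}, collected in \cite{BGSV}, read
\begin{align}
D&=1+C_h a+\CP\RP+o_++o_- ,\label{D}\\
N&=1+C_\gamma a+\CP\RP+\tfrac23\,o_+ ,\label{N}
\end{align}
where
\begin{align}
o_+&=\frac{81}{8(\pi^2-9)\,a}
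 \left[{\cal R}_8(^1S_0)+7\,{\cal R}_8(^3P_0)\right],\label{oplus}\\
o_-&=\frac{81\,n_f}{20(\pi^2-9)\,a}\,{\cal R}_8(^3S_1),\\
\CP&=-\frac{19\pi^2-132}{12(\pi^2-9)}=-5.32 .
\end{align}
Here $\RP$ and ${\cal R}_8$ are the matrix elements of
${\cal P}_1(^3S_1)$ and of the octet operators, divided by that of
$O_1(^3S_1)$ and made dimensionless with powers of $m$. The term $o_+$
describes octet annihilation into $gg$, and $o_-$ octet annihilation into
$q\bar q$. The one-loop constants are $C_h=3.77(2)$ \cite{SFJ} and
$C_\gamma=-1.71$ \cite{Kramer}. We follow the counting of \cite{BGSV}, in
which $a$, $\RP$ and $o_\pm$ are all NLO.

At this order $\Gamma_h\propto\als^3(1+o_+)$ and
$\Gamma_\gamma\propto\als^2(1+2o_+/3)$. Both widths thus depend on $\als$ and
$o_+$ only through
\be
\als\,(1+o_+/3).
\label{degen}
\ee
The leptonic and three-photon widths contain no octet term and no overall
power of $\als$. Hence no combination of these four total widths separates
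$\als$ from $o_+$ at NLO. One needs either an external value of $o_+$ or
information on the spectrum.

\subsection{Colour structure at tree level}
\label{sectree}

The matching coefficients follow from the annihilation of an on-shell pair
with relative momentum ${\bf q}$ and energy $2E_q=2\sqrt{m^2+{\bf q}^2}$. We
keep ${\bf q}$ arbitrary and work in $d$ dimensions. As usual \cite{MP}, we
assign a colour matrix $t$ to each external boson: $t=T^a$ for a gluon and
$t=1$ for a photon. Likewise $t=T^a$ for an octet pair and $t=1$ for a
singlet pair. Coupling constants and the normalization of the pair are left
out. With $\eta=(-1)^{L+S}$, two cases matter:
\begin{itemize}
\item[A.] A singlet pair with $\eta=-1$ goes into three bosons, which we call
legs 1, 2 and 3.
\item[B.] A pair with $\eta=+1$ goes into two bosons, legs 1 and 2. The pair
itself is leg 3.
\end{itemize}
By charge conjugation, an amplitude with $n$ bosons is multiplied by
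$\eta(-1)^n$ when the order of the colour matrices is reversed. This holds
also for virtual bosons attached to the heavy line. Together with
$\Tr\,T^a=0$, it implies that a heavy line with a gluon attached carries at
least three bosons in case A and at least two in case B. It also implies
that in both cases the Born amplitude is
\be
{\cal A}^{(0)}=A_0\,{\cal S},\qquad {\cal S}=\Tr\,(t_1\{t_2,t_3\}),
\label{born}
\ee
where $A_0$ is independent of colour and symmetric in the bosons.

If all legs are coloured, ${\cal S}=d^{abc}/2$ and
$\sum{\cal S}^2=(N_c^2-1)(N_c^2-4)/(4N_c)$. If one leg is colourless,
${\cal S}=\delta^{bc}$ and $\sum{\cal S}^2=N_c^2-1$. The ratio is $r$.
Restoring the couplings and the factors $1/k!$ and $1/(k-1)!$ for identical
gluons, we have
\be
d\Gamma\big(\gamma+(k-1)g\big)=k\,\kappa\;d\Gamma(kg),
\label{tree}
\ee
with $k=3$ in case A and $k=2$ for an octet pair in case B. This accounts for
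the known factors $3\kappa$ and $2/3$ above, and for the equality of the
$\RP$ terms in $N$ and $D$.

\subsection{Colour structure at one loop}
\label{secloop}

Let $\delta_0$ be the relative ${\cal O}(\als)$ correction to the total rate
when all three legs are coloured. Let $\delta_i$ be the correction when only
leg $i$ is colourless, and $\delta_{123}$ the correction when all three are.
We show that in both cases
\be
\delta_1+\delta_2+\delta_3=2\,\delta_0+\delta_{123}.
\label{identity}
\ee
The identity holds separately for four classes of contributions.

\emph{Loops without closed quark lines.} Cut one gluon or ghost line of the
loop. The result is a tree diagram, whose colour factor is a sum of single
traces once the gluon vertices are written as commutators. Restoring the line
gives
\[
\Tr(T^aXT^aY)=\tfrac12\left[\Tr X\,\Tr Y-\Tr(XY)/N_c\right].
\]
A product of three traces therefore cannot occur. After charge conjugation is
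imposed, the amplitude is
\be
{\cal A}^{(1)}=b\,{\cal S}+\sum_{i=1}^3 b_i\,\Tr\,t_i\;\Tr(t_jt_l),
\ee
where $j,l$ are the two legs other than $i$, and $b$, $b_i$ do not depend on
the $t$'s. For no colourless leg this is $b\,{\cal S}$. For leg $i$
colourless it is $(b+N_cb_i/2)\,{\cal S}$. For all legs colourless it is
$(b+N_c\sum_ib_i/2)\,{\cal S}$. The interference with (\ref{born}) obeys
(\ref{identity}) at each point of phase space.

\emph{Quark loops and renormalization.} At one loop a closed quark line is
joined to the rest of the diagram by a single gluon. Since the heavy line must
carry three bosons (A) or two (B), the loop can only be a self-energy on an
external gluon. Such self-energies and the coupling renormalization add the
same term for each external gluon. A given gluon leg is coloured in two of
the three terms on the left of (\ref{identity}), and it is counted twice on
the right. The heavy quark mass and field renormalizations are the same in
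all the $\delta$'s, and are counted three times on each side.

\emph{Emission of one more gluon.} There are now four legs, and the amplitude
is odd under reversal. Thus ${\cal A}=\sum_{j=1}^3A_j\tau_j$, where
\[
\tau_1=\Tr(t_1t_2t_3t_4)-\Tr(t_4t_3t_2t_1),
\]
and $\tau_2$, $\tau_3$ are built in the same way from the orderings $1342$
and $1423$. Each $\tau_j$ is even under a different one of the permutations
$(13)(24)$, $(14)(23)$, $(12)(34)$, and odd under the other two. The $\tau_j$
are therefore orthogonal in any colour sum that is symmetric in the four
legs.

For four coloured legs, $\tau_1=\frac i4(d^{abe}f^{cde}+f^{abe}d^{cde})$, and
\be
\sum|{\cal A}|^2=\frac{(N_c^2-1)(N_c^2-4)}{8}\sum_j|A_j|^2 .
\label{four}
\ee
For one colourless leg, $\tau_j=\pm\frac i2f^{abc}$. The sum over the four
choices of that leg is again symmetric, and gives
\be
\sum|{\cal A}|^2=N_c(N_c^2-1)\sum_j|A_j|^2 .
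\ee
This is $2r$ times (\ref{four}). Summing over the position of the photon
accounts for the change in the identical-particle factors. At Born level each
choice of the colourless leg gives a factor $r$. Hence
$\delta_1+\delta_2+\delta_3=2\delta_0$. With two or more colourless legs the
$\tau_j$ vanish, so $\delta_{123}=0$.

\emph{Emission of a light quark pair.} The heavy line again needs three
bosons (A) or two (B). All real bosons are then attached to it, together with
the virtual gluon that produces the pair. The colour factor is
$\Tr(T^c\{t_i,t_j\})\,T^c$. Either of the two remaining legs can be made
colourless, each giving a factor $r$, but not both. Once more
$\delta_1+\delta_2+\delta_3=2\delta_0$ and $\delta_{123}=0$.

This proves (\ref{identity}). The argument concerns colour factors and
symmetries of the integrands only. It therefore holds for the dimensionally
regularized hard contribution at every order in ${\bf q}$. Labelling each
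rate by its Born process, we have
\begin{align}
3\,\delta_{\gamma gg}&=2\,\delta_{ggg}+\delta_{\gamma\gamma\gamma},
\label{idA}\\
\delta_{8\to\gamma g}-\delta_{8\to gg}
&=-\tfrac12\left(\delta_{1\to gg}-\delta_{1\to\gamma\gamma}\right),
\label{idB}
\end{align}
in cases A and B respectively. The labels 1 and 8 give the colour of the
pair.

\section{The $\als v^2$ correction to $R_\gamma$}
\label{secR}

At ${\bf q}=0$ the three corrections in (\ref{idA}) were all computed in
\cite{ML}, so there the identity only provides a check. With
$C_{3\gamma}=-12.63$ for the three-photon width \cite{FJS}, it gives
$C_\gamma=(2C_h+C_{3\gamma})/3=-1.70(1)$. The direct calculation gives
$-1.71$ \cite{Kramer}.

At order ${\bf q}^2$ it gives a new coefficient. Write the
${\cal O}(\als v^2)$ terms of $D$, of $N$ and of the normalized three-photon
width as $G\,a\,\RP$. Let $L_\mu=\ln(\mu^2/4m^2)$ and
$L_\Lambda=\ln(\mu_\Lambda^2/4m^2)$, with $\mu_\Lambda$ the NRQCD
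factorization scale, and let $\beta_0=11-2n_f/3$. The known $\MS$ results are
\cite{SFJ,FJS}
\begin{align}
G_h&=\tfrac34\beta_0\CP L_\mu+\tfrac{16}{9}L_\Lambda-63.82(2)+8.667\,n_f ,\\
G_{3\gamma}&=\tfrac{16}{9}L_\Lambda+71.38 .
\end{align}
The second is $68.91$ at $\mu_\Lambda=m$. The infrared pole removed by the
$\MS$ subtraction is the same multiple of the Born rate in $G_h$ and
$G_{3\gamma}$. By (\ref{idA}) it is the same in $G_\gamma$, so the identity
survives the subtraction. We obtain
\be
G_\gamma=\tfrac12\beta_0\CP L_\mu+\tfrac{16}{9}L_\Lambda
 -18.75(2)+5.778\,n_f .
\label{Ggamma}
\ee
At $\mu=\mu_\Lambda=2m$ this is $G_\gamma=4.36$, while $G_h=-29.15$.

In the expanded ratio, $L_\Lambda$ cancels. The coefficient of $a\RP$ is
$G_\gamma-G_h-\CP(C_\gamma-C_h)=33.5-29.1$, and the singlet part of
$R_\gamma$ becomes
\be
R_\gamma^{\rm singlet}=3\kappa\left[1-5.47\,a+4.4\,a\,\RP+\dots\right].
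\ee
The unexpanded NLO ratio $N/D$ used in \cite{BGSV} contains the cross term
$-29.1\,a\RP$, but not the term $33.5\,a\RP$ that compensates it.

To see the effect, take the central inputs of the lattice-based extraction of
\cite{BGSV}: $R_\gamma=0.0245$, $\alpha=1/132$, $\RP=-0.043$,
${\cal R}_8(^1S_0)=2.4\times10^{-3}$, ${\cal R}_8(^3P_0)=0$ and
${\cal R}_8(^3S_1)=8\times10^{-5}$. The equation to solve is
$\als=0.2474\,N/D$. At NLO its solution has $N=1.449$, $D=1.955$ and
$\als=0.183$. With the terms $G\,a\RP$ added, it has $N=1.453$, $D=2.034$ and
$\als=0.177$. This is not a new determination, since other terms of the same
order are left out. It shows that this one correction is as large as the
whole error assigned to higher orders in \cite{BGSV}, which is $0.0055$.

\section{$\als$ extraction from the photon energy}
\label{secF}

\subsection{The energy sum rule}

Consider the radiated power $P_\gamma=\int E_\gamma\,d\Gamma_\gamma$. The
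distribution in (\ref{tree}) is symmetric in the $k$ bosons, whose energies
add up to $2E_q$. Under the integral we may then replace $E_\gamma$ by
$2E_q/k$. The factor $k$ cancels, and
\be
P_\gamma^{Q\bar Q}=2E_q\,\kappa\;\Gamma_h^{Q\bar Q}.
\label{partonic}
\ee
This holds at tree level and to all orders in ${\bf q}$. It holds, with the
same $\kappa$, for every singlet channel with $\eta=-1$ and every octet
channel with $\eta=+1$. In particular it covers the $^3S_1$ singlet and the
$^1S_0$ and $^3P_J$ octets. The $^3S_1$ octet cannot annihilate into
$\gamma g$, by charge conjugation, and does not contribute to $P_\gamma$ at
NLO.

We now match (\ref{partonic}) onto NRQCD, using
$2E_q=2m(1+{\bf q}^2/2m^2+\dots)$. Let $2/3+z_1a$ be the mean value of $z$ in
the one-loop singlet spectrum at ${\bf q}=0$. Then
\begin{align}
P_\gamma=2m\,\kappa\,\Gamma_0\Big[1&+\left(C_\gamma+\tfrac32z_1\right)a
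\nonumber\\
&+\left(\CP+\tfrac12\right)\RP+o_+\Big].
\end{align}
The NRQCD equations of motion give $\RP=(M-2m)/m$, up to higher orders in $v$
\cite{GK}. The extra term $\RP/2$ thus turns the prefactor $2m$ into $M$, and
\be
F_\gamma=\kappa\,
\frac{1+(C_\gamma+\frac32z_1)\,a+\CP\RP+o_+}{1+C_ha+\CP\RP+o_++o_-}.
\label{Funexp}
\ee
Expanding, we arrive at our main result. At NLO,
\be
F_\gamma=\frac{12}{5}\,\frac{e_Q^2\alpha}{\als}
\left[1+c_1\frac{\als}{\pi}-o_-\right],
\label{main}
\ee
where $c_1=C_\gamma-C_h+\frac32z_1=-5.47+\frac32z_1$ is a purely perturbative
number.

The matrix elements $\RP$, ${\cal R}_8(^1S_0)$ and ${\cal R}_8(^3P_J)$ have
disappeared, and so has the quark mass. No assumption about the coupling at
the scales $mv$ or $mv^2$ was needed. Moreover, Eq.~(\ref{Funexp}) shows that
the cancellation does not rely on expanding in $o_+$. This matters, because
the existing estimates allow $o_+$ to be of order one.

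The same data also measure the octet contribution. From (\ref{D}), (\ref{N})
and (\ref{Funexp}), the mean value of $z$ is at NLO
\be
\langle z\rangle=\frac{2F_\gamma}{R_\gamma}=\frac23+z_1a+\frac29\,o_+ .
\label{meanz}
\ee
This lifts the degeneracy (\ref{degen}).

No other smooth weight $w(z)$ achieves the cancellation by symmetry alone.
For the mean of $w$ to be the same in every symmetric three-body
distribution, the sum $w(x_1)+w(x_2)+w(x_3)$ must equal a constant $c$
whenever $x_1+x_2+x_3=2$ and $0\le x_i\le1$. Varying $x_1-x_2$ at fixed $x_3$
gives $w'(x_1)=w'(x_2)$ for $x_1+x_2\ge1$. So $w'(x)=w'(1)$, and $w$ is
linear. By (\ref{tree}), the weighted ratio is $\kappa c$ in the singlet
channel and $2\kappa w(1)$ in the octet channels. Since $c=2w(1)+w(0)$, the
two agree only if $w(0)=0$. Hence $w\propto z$.

\subsection{Soft gluons and power corrections}

The cancellation can be seen inside perturbation theory. Give the gluon a
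small mass $\lambda$ (see \cite{LW} for earlier work on massive gluons in
these decays). Terms nonanalytic in $\lambda^2$ measure the sensitivity to
long distances. For inclusive quantities they are in one-to-one
correspondence with the infrared renormalons of a single bubble chain
\cite{Beneke}. The Born amplitude has no collinear singularity, so such terms
come from the region where a gluon is soft.

A soft gluon, of energy $\omega$ and momentum $p=\sqrt{\omega^2-\lambda^2}$,
acts in two ways, as a soft photon does in orthopositronium \cite{soft}. It
flips a spin, with amplitude $g\,{\bf e}\cdot{\bf B}/(m\omega)$ for
polarization ${\bf e}$, and produces a $^1S_0$ octet. Or it changes the
relative momentum by $g{\bf E}/\omega$ and produces the nine $^3P_J$ octet
states with equal weights. The colour factor is $(N_c^2-1)/(4N_c^2)=2/9$, and
the phase space is $p\,d\omega/(4\pi^2)$. The bracket in (\ref{oplus}) thus
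receives
\be
\frac29\,\frac{g^2}{m^2\omega^2}
\left(\frac{{\bf B}^2}{3}+\frac{7\,{\bf E}^2}{9}\right)
\frac{p\,d\omega}{4\pi^2}.
\ee
The sums over the three gluon polarizations are ${\bf B}^2=2p^2$ and
${\bf E}^2=2\omega^2+\lambda^2$. Therefore
\be
do_+=\frac{p\,d\omega}{4(\pi^2-9)\,m^2}
\left(20+\frac{\lambda^2}{\omega^2}\right).
\label{dosoft}
\ee
As a check, for $\lambda=0$ this is $5x\,dx/(\pi^2-9)$, with $x=\omega/m$.
The normalized Ore--Powell spectrum \cite{OP} tends to $5x/[3(\pi^2-9)]$ at
small $x$, and there are three gluons, so the two agree.

Set $\ell=\lambda^2/m^2$. The nonanalytic parts of $\int_\lambda p\,d\omega$
and of $\lambda^2\int_\lambda p\,d\omega/\omega^2$ are
$\frac14\lambda^2\ln\lambda^2$ and $-\frac12\lambda^2\ln\lambda^2$. The
hadronic width then contains
\be
\frac{\delta\Gamma_h}{\Gamma_0}=\frac{9}{8(\pi^2-9)}\,\ell\ln\ell .
\ee
This corresponds to a renormalon ambiguity of order
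$\Lambda_{\rm QCD}^2/m^2$. It enters $R_\gamma$ with the factor $2/3-1=-1/3$.
It enters $R_W$ with the factor $-1$, because no gluon can be soft for
$z\le0.92$.

In $F_\gamma$, the two hard bosons share the energy $M-\omega$ symmetrically.
The soft region contributes $\kappa\int(1-\omega/M)\,do_+$ to the numerator
and $\int do_+$ to the denominator. The mass of the hard gluons changes these
terms only by factors $1+{\cal O}(\ell)$. What is left in the ratio is
$-\int(\omega/M)\,do_+$. Now $\int_\lambda p\,\omega\,d\omega=p^3/3$ is
analytic in $\lambda^2$, while
$\int_\lambda p\,d\omega/\omega=p-\lambda\arctan(p/\lambda)$ contains
$-\pi\lambda/2$. The first nonanalytic term is thus
\be
\frac{\delta F_\gamma}{F_\gamma}=\frac{\pi}{16(\pi^2-9)}\,\ell^{3/2}.
\ee
In this approximation the $\Lambda_{\rm QCD}^2/m^2$ renormalon is absent from
$F_\gamma$, and the leading one is of order $\Lambda_{\rm QCD}^3/m^3$.

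\subsection{The $^1S_0$ octet at one loop}

Beyond NLO the octets reappear, because (\ref{partonic}) receives radiative
corrections that depend on the channel. We compute the correction for the
$^1S_0$ octet, which is the leading octet in the velocity scaling rules
\cite{BP}. In this channel write $P_\gamma=2m\kappa\Gamma_h(1+c_Sa)$. Then
\be
c_S\,a=\delta_{8\to\gamma g}-\delta_{8\to gg}
-\int(1-z)\,\frac{d\Gamma_\gamma}{\Gamma_B},
\label{cSdef}
\ee
where $\Gamma_B$ is the Born rate into $\gamma g$.

The first two terms follow from (\ref{idB}) and the known $^1S_0$ singlet
widths, Eqs.~(2.3) and (2.13) of \cite{BP}:
\be
\delta_{1\to gg}-\delta_{1\to\gamma\gamma}
=\left[\left(\frac{199}{18}-\frac{13\pi^2}{24}\right)N_c
-\frac89n_f\right]a .
\label{eta}
\ee
The last term is a finite tree-level integral. Let $y_i=1-E_i/m$, where
parton 3 is the photon, so that $y_1+y_2=z$ and $y_3=1-z$. Crossing the
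photoproduction matrix elements of \cite{photo} gives, for $\gamma gg$ plus
$\gamma q\bar q$,
\begin{align}
\frac{d\Gamma_\gamma}{\Gamma_B}=\frac a4\,\frac{dy_1\,dz}{y_3\,z^2}
\bigg[&N_c\frac{y_1y_2\,(1+y_1^4+y_2^4+y_3^4)}{(1-y_1)^2(1-y_2)^2}
\nonumber\\
&+n_f\,(y_1^2+y_2^2)\bigg].
\end{align}
The normalization can be checked at $y_3\to0$, where the bracket reduces to
the $g\to gg$ and $g\to q\bar q$ splitting functions.

With $u=(1-y_1)(1-y_2)$ one has $y_1y_2=u-y_3$ and
\[
1+\textstyle\sum_iy_i^4=2\left[u^2-2(1-y_3+y_3^2)\,u+1+y_3^4\right].
\]
Put $s=2-z$ and $L=-\ln(1-z)$. The integrals of $u$, $1/u$ and $1/u^2$ over
$0\le y_1\le z$ are $zy_3+z^3/6$, $2L/s$ and $2z/(y_3s^2)+4L/s^3$. They give
\be
\frac{1-z}{\Gamma_B}\frac{d\Gamma_\gamma}{dz}
=\frac a4\left[N_c\,h(z)+\frac23n_fz\right],
\ee
where
\begin{align}
h(z)={}&4-\frac{23z}{3}-\frac6z+\frac6s-\frac4{s^2}\nonumber\\
&+L\left(4s+\frac6{z^2}-\frac9z+\frac7s-\frac8{s^2}+\frac4{s^3}\right).
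\end{align}
The integrals over $0\le z\le1$ of $Ls$, $L/z^2-1/z$ and $L/z$ are $5/4$, $1$
and $\pi^2/6$. Those of $L/s$, $L/s^2$ and $L/s^3$ are $\pi^2/12$, $\ln2$ and
$\frac12\ln2+\frac14$. Hence $\int_0^1h\,dz=61/6-11\pi^2/12$. Inserting this
and (\ref{eta}) in (\ref{cSdef}), we find
\be
c_S=\left(\frac{\pi^2}{2}-\frac{581}{72}\right)N_c+\frac{13}{36}\,n_f=-7.96 .
\label{cS}
\ee

If a fraction $f_S$ of the hadronic decays goes through this channel, the
one-loop coefficient changes $F_\gamma/\kappa$ by
\be
(c_S-c_1)\,a\,f_S=-\left(2.49+\tfrac32z_1\right)a\,f_S .
\ee
The one-loop corrections deplete the singlet spectrum at large $z$
\cite{Kramer}. This suggests that $z_1$ is negative, so that the two terms
would partly cancel.

\subsection{Comparison with the existing extractions}

Let $f_\pm=o_\pm/D$ be the octet fractions of the hadronic width. The ranges
adopted in the lattice-based extraction of \cite{BGSV} are
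\begin{align}
&0\le{\cal R}_8(^1S_0)\le4.8\times10^{-3},\nonumber\\
&|{\cal R}_8(^3P_0)|\le2.4\times10^{-4},\label{ranges}\\
&0\le{\cal R}_8(^3S_1)\le1.6\times10^{-4}.\nonumber
\end{align}
For $\als=0.184$ and $\RP=-0.043$, the singlet part of $D$ is $1.45$, and
these ranges give $-0.33\le o_+\le1.29$ and $0\le o_-\le0.05$. Thus
$-0.30\le f_+\le0.47$ and $f_-<0.05$. The weak coupling values used in
\cite{BGSV} give a larger octet term still, $o_+=1.8$.

\begin{table}[h]
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
ratio & octet factor & range & nonanalytic term\\
\hline
$R_W$ \cite{NNLO} & $1-f_+-f_-$ & $0.53$--$1.30$ & $-1.29\,\ell\ln\ell$\\
$R_\gamma$ \cite{BGSV} & $1-\frac13f_+-f_-$ & $0.84$--$1.10$
 & $-0.43\,\ell\ln\ell$\\
$F_\gamma$ & $1-f_-$ & $1$ & $+0.23\,\ell^{3/2}$\\
\hline
\end{tabular}
\caption{Long distance sensitivity of the three ratios. The second column is
the factor by which the octets multiply the singlet prediction, with
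tree-level coefficients. The third is its range for
$-0.30\le f_+\le0.47$ and $f_-=0$. The last is the leading relative
correction nonanalytic in $\ell=\lambda^2/m^2$.}
\label{tab}
\end{center}
\end{table}

The consequences are shown in Tab.~\ref{tab}. Each ratio is proportional to
$1/\als$ at lowest order, so the octet factor passes directly into the
extracted coupling. Cutting away the end point does not protect $R_W$: it
removes the octets from the numerator but leaves them in $\Gamma_h$. (Shape
functions move part of the octet peak back into the window \cite{RW}, by an
amount that depends on the bound state dynamics.) The agreement of
\cite{NNLO} with the world average may indicate that $f_+$ is small, but an
independent determination of $\als$ cannot use this as an input. Of the three
ratios, $F_\gamma$ is the only one for which a singlet calculation at $v=0$
is complete at NLO up to the small term $o_-$.

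The energy weight also reduces the extrapolation to low $z$, where
fragmentation photons hide the direct ones. In the Ore--Powell spectrum the
region $z<0.4$ holds $16\%$ of the photons but only $6\%$ of their energy.

\section{Future Prospects for the $\als$ extraction}
\label{secfut}

Equation (\ref{main}) improves the theoretical basis of the extraction. It
does not yet provide a number to replace those of \cite{BGSV,NNLO}. Two
inputs are needed, and we have not found either in numerical form. The first
is the measured mean energy of the direct photons. It could be obtained from
the CLEO spectrum \cite{CLEO} or at Belle~II, and it must include the end
point region. The second is $z_1$, together with its two-loop counterpart.
These are first moments of spectra that have already been computed
\cite{Kramer,NNLO}, so no new loop calculation is required.

For a complete NNLO formula one also needs the $P$-wave analogue of
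(\ref{cS}) and the one-loop $^3S_1$ octet terms, which follow from the
results of \cite{octet}. The $\als v^2$ term of $F_\gamma$ and the $v^2$
corrections to the octet channels remain to be calculated. The latter include
the energy carried away by the soft gluon. These terms are suppressed by $a$
or $v^2$ with respect to those that cancel in (\ref{main}), but they would
still matter if $o_+$ were of order one. Equation (\ref{meanz}) allows this
to be tested with the same data.

Finally, Eq.~(\ref{main}) does not require a weakly coupled bound state. It
applies also to the direct annihilation of the $\Upsilon(2S)$ and
$\Upsilon(3S)$, once the cascade decays are subtracted. Up to $o_-$ and higher
orders, the three states must have the same $F_\gamma$, although their
$R_\gamma$ may differ. Comparing them would give a direct experimental measure
of the remaining nonperturbative error.

\end{document}
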